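\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorem}{Theorem 1}
\newtheorem*{theorema}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[A short proof of non-uniform hyperbolicity]
{A short proof of non-uniform hyperbolicity\\ at the first bifurcation of H\'enon-like families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For strongly dissipative H\'enon-like families, Takahasi constructed a set of parameters of full density at the first bifurcation. He later proved that, for these parameters, the Lyapunov exponents of all ergodic measures avoid a fixed neighborhood of zero. We give a short proof of the latter theorem, with the same parameters and the same bounds. Instead of decomposing orbits, we examine one return to the critical region, selected by maximizing a weighted norm of an Oseledec vector.
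\end{abstract}
\maketitle

\section{Introduction}

When a horseshoe is destroyed by a tangency, sinks and strange attractors may appear for parameters arbitrarily near the bifurcation \cite{MV,PT}. One would like to know how much hyperbolicity survives for \emph{most} nearby parameters. The question is delicate if the tangency lies in the limit set, as it does for the H\'enon-like families of diffeomorphisms
\begin{equation}\label{henon}
f_a\colon(x,y)\mapsto(1-ax^2,0)+b\cdot\Phi(a,b,x,y),\qquad 0<b\ll1.
\end{equation}
The map $\Phi$ is bounded and continuous, and of class $C^4$ in $(a,x,y)$. As usual, its derivatives are bounded independently of $b$ for $a$ near $2$ and $(x,y)\in[-2,2]^2$. We write $C$ for positive constants independent of $a$ and $b$.

Such a family has a first bifurcation parameter $a^*=a^*(b)$ close to $2$. The non wandering set is uniformly hyperbolic for $a>a^*$, and for $a=a^*$ it contains a quadratic tangency between invariant manifolds of the fixed saddles \cite{BS,CLR}. Let $K_a$ be the set of points whose full orbit is bounded, and $K_a^+$ the set of points whose forward orbit is bounded. By a parameter exclusion in the style of Benedicks and Carleson \cite{BC}, Takahasi obtained the following.

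\begin{theorem}[\cite{Tak12}]
If $b>0$ is small enough, there is a set $\Delta$ of parameters in a small interval $[a^*-\varepsilon_0,a^*]$, with $a^*\in\Delta$, such that:
\begin{itemize}
\item[(a)] $\varepsilon^{-1}{\rm Leb}(\Delta\cap[a^*-\varepsilon,a^*])\to1$ as $\varepsilon\to+0$;
\item[(b)] $K_a^+$ has zero area for every $a\in\Delta$.
\end{itemize}
\end{theorem}

Throughout, $\Delta$ is this set, with the constants of its construction fixed as in \cite{Tak13} (see Sect.~\ref{prelim}). We write $f$, $K$, $K^+$ for $f_a$, $K_a$, $K_a^+$.

Let $\mathcal M^e(f)$ be the set of ergodic $f$-invariant Borel probability measures. By Oseledec's theorem \cite{Ose}, each $\mu\in\mathcal M^e(f)$ has two Lyapunov exponents $\chi^s(\mu)\leq\chi^u(\mu)$, counted with multiplicity, and
\begin{equation}\label{exponents}
\begin{split}
\chi^u(\mu)&=\lim_{n\to\infty}\frac1n\int\log\|Df^n\|\,d\mu,\\
\chi^s(\mu)+\chi^u(\mu)&=\int\log|\det Df|\,d\mu.
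\end{split}
\end{equation}
If they are distinct, there is a measurable invariant line field $E^u$ such that $\frac1n\log\|D_zf^n|E^u_z\|\to\chi^u(\mu)$ for $\mu$-a.e.\ $z$. The measure is \emph{hyperbolic} if $\chi^s(\mu)<0<\chi^u(\mu)$. Our purpose is to give a short proof of the main theorem of \cite{Tak13}.

\begin{theorema}
Let $b>0$ be small enough and let $a\in\Delta$. Then every $\mu\in\mathcal M^e(f_a)$ is hyperbolic, and
$$\chi^s(\mu)<\frac13\log b<0<\frac14\log2<\chi^u(\mu).$$
\end{theorema}

Uniform bounds on the exponents at $a=a^*$ are due to Cao, Luzzatto and Rios \cite{CLR}. Berger \cite{Ber} proved an analogue of Theorem A for strongly regular H\'enon-like attractors, through a symbolic coding by puzzle pieces.

The only earlier proof of Theorem A known to us is that of \cite{Tak13}. It describes the growth of derivatives along every non wandering orbit. The orbit is divided into bound and free segments until it comes too close to the critical set, and then the division is restarted with a new vector. The geometry of nested critical regions and the slow recurrence of critical points show that the times between restarts at least double. Estimates on Pesin sets convert this into a bound on $\chi^u(\mu)$.

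None of these steps is needed below. We share with \cite{Tak13} the use of Theorem 1(b) and of the expansion outside the critical region. In place of the global geometry of \cite[Sect.~5]{Tak12}, we use the estimate for a single return that precedes the definition of $\Delta$ in that paper, and on which the definition rests.

The other ingredients are classical. Lemma \ref{kesten} is due to Kesten \cite{Kes}, and is closely related to Atkinson's recurrence theorem \cite{Atk}. Choosing a time at which a weighted norm is largest is a device familiar from Pliss \cite{Pli} and Ma\~n\'e \cite{Man}. The idea that two-sided growth bounds single out critical behavior appears, for the projective cocycle, in the work of Pujals and Rodriguez Hertz \cite{PRH}; see also \cite{CP}.

\section{Ideas and organization of the proof of Theorem A}

Fix $a\in\Delta$ and $\mu\in\mathcal M^e(f)$. As in \cite{Tak13}, there are two steps.
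\medskip

\noindent{\it Step 1.} We check that $\mu(K)=1$ and $\chi^s(\mu)<\frac13\log b<0\leq\chi^u(\mu)$.
\medskip

\noindent{\it Step 2.} We improve $\chi^u(\mu)\geq0$ to $\chi^u(\mu)\geq\lambda/3$, where $\lambda=(\frac{99}{100})^2\log2$.
\medskip

Step 1 is a quick consequence of Theorem 1(b). The obstacle in Step 2 is that a vector may return so close to a critical point that no recovery of its length is guaranteed. Our observation is that such returns can be avoided altogether. Suppose that one occurs at a time $m$ when the vector is about as long as it has ever been. Then the vector contracts exponentially over a further period of length at least $m$. For large $m$, this cannot happen to a vector whose growth rate exists as a limit and is nonnegative. This leads to the following alternative.

\begin{prop}\label{gap}
Let $z\in K$ and $v\in T_z\mathbb R^2\setminus\{0\}$, and suppose that the limit $\chi=\lim_{n\to\infty}\frac1n\log\|D_zf^nv\|$ exists. Then either $\|D_zf^nv\|\to0$, or $\chi\geq\lambda/3$.
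\end{prop}

To exclude the first possibility, even when $\chi^u(\mu)=0$, we use a general fact about Birkhoff sums. We include its proof.

\begin{lemma}[\cite{Kes}]\label{kesten}
Let $\varphi\in L^1(\mu)$ and $S_n=\sum_{i=0}^{n-1}\varphi\circ f^i$. If $S_n\to-\infty$ almost everywhere, then $\int\varphi\,d\mu<0$.
\end{lemma}

\begin{proof}
Put $A_\epsilon=\{z\colon S_n(z)\leq-\epsilon\text{ for all }n\geq1\}$. For almost every $z$ there is a last time $k\geq0$ at which $S_k(z)$ is maximal, and then $f^kz\in A_{1/l}$ for some integer $l\geq1$. Hence $\mu(A_\epsilon)>0$ for some $\epsilon>0$. If $n_0<n_1<\cdots$ are the times at which a typical point $z$ visits $A_\epsilon$, then $S_{n_j}(z)\leq S_{n_0}(z)-\epsilon j$. Divide by $n_j$ and let $j\to\infty$. The Ergodic Theorem gives $\int\varphi\,d\mu\leq-\epsilon\mu(A_\epsilon)<0$.
\end{proof}

Theorem A follows from Step 1 and Proposition \ref{gap}. Indeed, by Step 1 the line field $E^u$ is defined, and the bounded function $\varphi(z)=\log\|D_zf|E^u_z\|$ on $K$ has integral $\chi^u(\mu)\geq0$. Its Birkhoff sums are $\log\|D_zf^n|E^u_z\|$. By Lemma \ref{kesten}, the set of $z\in K$ for which $\|D_zf^n|E^u_z\|$ does not tend to $0$ has positive measure. Choose such a point at which $\frac1n\log\|D_zf^n|E^u_z\|\to\chi^u(\mu)$, and apply Proposition \ref{gap} to a vector spanning $E^u_z$. We get
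$$\chi^u(\mu)\geq\frac\lambda3=0.3267\log2>\frac14\log2,$$
as required.

In the remaining section we carry out Step 1 (Sect.~\ref{negative}), quote two estimates from \cite{Tak12} (Sect.~\ref{prelim}), and prove Proposition \ref{gap} (Sect.~\ref{proof}).

\section{Proof of Theorem A}

\subsection{The negative Lyapunov exponent}\label{negative}
By \eqref{henon}, the image of $f$ lies in the strip $|y|\leq Cb$, and $f$ at least doubles $|x|$ where $|x|\geq2$. So all recurrent points lie in $[-2,2]^2$, and $K$ is the compact set $\bigcap_{n\in\mathbb Z}f^n([-2,2]^2)$. Poincar\'e recurrence gives $\mu(K)=1$.

The next lemma completes Step 1. Its proof is the standard argument that negative exponents produce an open stable set (cf.\ \cite{Kat}).

\begin{lemma}\label{step1}
We have $\chi^u(\mu)\geq0$ and $\chi^s(\mu)<\frac13\log b$.
\end{lemma}

\begin{proof}
Suppose $\chi^u(\mu)<0$. By \eqref{exponents}, some iterate $g=f^N$ satisfies $\int\log\|Dg\|\,d\mu<0$. For small $r>0$ the function
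$$\psi(z)=\max_{|w-z|\leq r}\log\|D_wg\|$$
still has negative integral. By the Ergodic Theorem for $g$, there is $z\in K$ for which the sums $c_k=\sum_{j=0}^{k-1}\psi(g^jz)$, $k\geq0$, have a finite maximum $c$. If $|w-z|\leq re^{-c}$, then induction and the mean value inequality give
$$|g^kw-g^kz|\leq re^{c_k-c}\leq r\quad\text{for all }k\geq0.$$
Thus $K^+$ contains a disc, contrary to Theorem 1(b). Hence $\chi^u(\mu)\geq0$.

Since $|\det Df|\leq Cb$ on $K$, \eqref{exponents} now yields $\chi^s(\mu)\leq\log(Cb)<\frac13\log b$ for small $b$.
\end{proof}

\subsection{Preliminaries from the construction of $\Delta$}\label{prelim}
The construction of $\Delta$ involves two rates $0<\lambda<\hat\lambda<\log2$ and small constants $\alpha$, $\delta$, all chosen before $b$. We take the rates for which Theorem A is stated in \cite[Sect.~3.3]{Tak13}, namely\footnote{We number the statements of \cite{Tak12} as in its arXiv version. There $\hat\lambda$ is called $\lambda_0$, and the text is written with $\lambda=\lambda_0/2$. Our argument gives $\chi^u(\mu)\geq\lambda/3$ for either choice. As in \cite{Tak13}, the value of $\lambda$ matters only for the inequality $\lambda/3>\frac14\log2$.}
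$$\hat\lambda=\frac{99}{100}\log2,\qquad\lambda=\frac{99}{100}\hat\lambda.$$

Let $R$ be the compact domain, bounded by arcs of invariant manifolds of the fixed saddles, that is called $R_0$ in \cite[Sect.~2.1]{Tak12}. As recorded there, $K\subset R$. In that paper $f$ is modified outside $R$, which does not affect orbits in $K$. The critical region is
$$I(\delta)=\{(x,y)\in R\colon|x|<\delta\}.$$

For the rest of the paper $z\in K$, $v$ is a nonzero tangent vector at $z$, and
$$z_n=f^nz,\qquad v_n=D_zf^nv.$$
The slope of a vector $(\xi,\eta)$ is $|\eta/\xi|$. The first estimate holds for all $(a,b)$ near $(2,0)$.

\begin{lemma}[{\cite[Lemma 2.1]{Tak12}}]\label{outside}
Suppose that $v$ has slope at most $\sqrt b$ and that $z_0,\ldots,z_{j-1}\notin I(\delta)$. Then $\|v_j\|\geq\delta e^{\hat\lambda j}\|v\|$. If moreover $z_j\in I(\delta)$, then $\|v_j\|\geq e^{\hat\lambda j}\|v\|$.
\end{lemma}

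The second is the binding estimate of Benedicks and Carleson for one return, in the form given in \cite{Tak11,Tak12}.

\begin{lemma}[{\cite[Sect.~3.4 and Proposition 2.1]{Tak12}}]\label{return}
Let $a\in\Delta$ and $m\geq\log(1/\delta)$. Suppose that $z_m\in I(\delta)$ and
\begin{equation}\label{regular}
\|v_m\|\geq\frac{\delta}{10}\|v_i\|\quad\text{for }0\leq i<m.
\end{equation}
Then at least one of the following holds:
\begin{itemize}
\item[(a)] $\|v_{m+p}\|\geq e^{\lambda p/3}\|v_m\|$ for some $p\geq1$;
\item[(b)] $\|v_{m+n}\|\leq e^{-\lambda n}\|v_m\|$ for some $n\geq m$.
\end{itemize}
\end{lemma}

To help the reader compare this statement with \cite{Tak12}, we translate it into the terminology of that paper, to which all numbers in this paragraph and the list below refer. Condition \eqref{regular} says that $v$ is \emph{$1/10$-regular up to time $m$} (Sect.~3.2). The remaining hypothesis of Sect.~3.4 is that nice critical approximations have good critical behavior. For $a\in\Delta$ this holds at every order, by the construction in Sect.~4.2. Lemma 3.4 and Definition 3.1 then attach to $v_m$ a critical approximation $\zeta$, and two cases are listed after that definition.
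\begin{itemize}
\item The vector $v_m$ is in \emph{admissible position} relative to $\zeta$. Then (a) is Proposition 2.1(i)(e), with $p$ the bound period.
\item The vector $v_m$ is in \emph{critical position} relative to $\zeta$, and the order $n$ of $\zeta$ satisfies $[\alpha^3n]=m-\mu_1$. Here $\mu_1<m/2$ is the first hyperbolic time in Lemma 3.3(c), so $n>m/(2\alpha^3)>m$. Then (b) follows from Proposition 2.1(ii), which is stated with $8\lambda$ in place of $\lambda$.
\end{itemize}

\noindent{\it Remark.} Lemma \ref{return} alone does not assert that any vector grows. Case (b) may occur at the first return, and \eqref{regular} need never hold again. This case is the counterpart of the close returns of \cite{Tak13}, and it is what we have to rule out.

\subsection{Proof of Proposition \ref{gap}}\label{proof}
Suppose that $L=\limsup_{n\to\infty}\|v_n\|$ is positive, so that $\chi\geq0$, and assume for a contradiction that $\chi<\lambda/3$.

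We may assume that there are infinitely many $T$ with
\begin{equation}\label{record}
\|v_T\|\geq\tfrac12\|v_i\|\quad\text{for }0\leq i\leq T.
\end{equation}
This is clear if $L=\infty$. If $L<\infty$, replace $(z,v)$ by a forward iterate so that $\|v_n\|\leq\frac43L$ for all $n\geq0$. This changes neither $L$ nor $\chi$, and every $T$ with $\|v_T\|\geq\frac23L$ then satisfies \eqref{record}.

Fix $T\geq\log(1/\delta)$ satisfying \eqref{record}, and so large that
\begin{equation}\label{limit}
\bigl|\log\|v_k\|-\chi k\bigr|\leq\frac\lambda4k\quad\text{for all }k\geq T.
\end{equation}
Since $\chi<\lambda/3$, the positive sequence $\{e^{-\lambda k/3}\|v_k\|\}_{k\geq T}$ tends to $0$. Let $m\geq T$ be the last time at which it attains its maximum. Then
\begin{equation}\label{future}
\|v_{m+j}\|<e^{\lambda j/3}\|v_m\|\quad\text{for all }j\geq1.
\end{equation}
Also $\|v_m\|\geq\|v_i\|$ for $T\leq i\leq m$, and together with \eqref{record} this gives
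\begin{equation}\label{past}
\|v_m\|\geq\tfrac12\|v_i\|\quad\text{for }0\leq i\leq m.
\end{equation}

We claim that $z_m\in I(\delta)$. By \eqref{henon} and \eqref{past}, the second component of $v_m$ has modulus at most $Cb\|v_{m-1}\|\leq2Cb\|v_m\|$. So $v_m$ has slope at most $\sqrt b$, and Lemma \ref{outside} applies to $(z_m,v_m)$. If the forward orbit of $z_m$ never met $I(\delta)$, we would have $\|v_{m+j}\|\geq\delta e^{\hat\lambda j}\|v_m\|$ for all $j$. If it first met $I(\delta)$ after $j\geq1$ steps, we would have $\|v_{m+j}\|\geq e^{\hat\lambda j}\|v_m\|$. Both contradict \eqref{future}, because $\hat\lambda>\lambda/3$. This proves the claim.

By the claim and \eqref{past}, Lemma \ref{return} applies at time $m$. Its case (a) is excluded by \eqref{future}. Its case (b) is excluded by \eqref{limit}, since for every $n\geq m$,
$$\log\frac{\|v_{m+n}\|}{\|v_m\|}\geq\chi n-\frac\lambda4(2m+n)\geq-\frac34\lambda n>-\lambda n.$$
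This contradiction proves Proposition \ref{gap}, and with it Theorem A. \qed

\end{document}
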